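\documentclass{article}

\usepackage{amsthm, amssymb, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gal}{\textrm{Gal}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\title{Chen's Theorem for Primes from Specified Chebotarev Classes, for All but Finitely Many Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix any Chebotarev class of primes. We show that for all but finitely many locally admissible $h$, the class contains infinitely many primes $p$ for which $p+h$ has at most two prime factors. We also show that all but $O(\log\log X)$ of the locally admissible integers up to $X$ are the sum of a prime from the class and a number with at most two prime factors. The proofs are unconditional. They need only some positive level of distribution, however small, and so they apply equally to primes whose Sato--Tate angle lies in a given interval.
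\end{abstract}

\section{Introduction and Statement of Results}

In 1973 Chen \cite{Chen} published the following approximation to the twin prime and Goldbach conjectures. As usual, a $P_2$ is a prime or a product of two primes.

\begin{thm}[Chen]\label{ChenThm}
For each even $h$ there are infinitely many primes $p$ such that $p+h$ is a $P_2$. Every sufficiently large even integer is the sum of a prime and a $P_2$.
\end{thm}

Let $K/\Q$ be a finite Galois extension, and let $C$ be a conjugacy class of $G=\Gal(K/\Q)$. Write $\cP_C$ for the set of unramified primes with $[K/\Q,p]=C$. Several of the main theorems of additive prime number theory are known for these sets. Kane \cite{Kane} extended Vinogradov's three primes theorem to them. He also obtained the expected asymptotic for $a_1p_1+a_2p_2=N$, with $p_1,p_2\leq X$ in specified classes, outside a set of $O(X\log^{-A}X)$ values of $N$. Thorner \cite{Thorner} proved that $\cP_C$ has bounded gaps, and Gillman, Kural, Pascadi, Peng and Sah \cite{GKPPS} studied bounded gaps under Sato--Tate conditions.

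Theorem \ref{ChenThm} is harder to extend, since it needs much more information about arithmetic progressions. The theorem of Murty and Murty \cite{MM} gives $\cP_C$ a level of distribution $X^\theta$, but $\theta$ can be arbitrarily small as $K$ varies. Following \cite{QRH}, the preprints of Cureton and Thorner \cite{CT} and of Liu \cite{Liu} give zero-free half-planes for all Dedekind zeta functions. The latter allows $\theta$ slightly above $1/8$, and with this level the usual weighted sieve produces nine prime factors. Even the Generalized Riemann Hypothesis gives only $\theta<1/2$, and three prime factors. As we explain in Section \ref{ChenSec}, the step by which Chen passes from three to two does not see a non-abelian condition on $p$.

In this paper we reach two prime factors for every $K$ and $C$, at the cost of a bounded number of exceptions.

\begin{defn}
A \emph{form} is a polynomial $L(n)=an+b$ with $a\geq 1$ and $b\neq 0$ coprime integers. It is \emph{admissible} for a set of primes $\cP$ if, for every $q\geq 1$, there are infinitely many $p\in\cP$ with $(L(p),q)=1$. A positive integer $N$ is admissible if the form $n-N$ is.
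\end{defn}

\begin{thm}\label{mainThm}
Let $\eta=10^{-4}$. For every finite Galois extension $K/\Q$ there are constants $k_0$ and $X_0$ with the following property. Let $C$ be a conjugacy class of $\Gal(K/\Q)$, let $\cP=\cP_C$, and let $X\geq X_0$. Then for all but at most $k_0$ of the admissible forms $L(n)=an+b$ with
\begin{equation}\label{sizeEqn}
a\leq X^\eta,\qquad |b|\leq X^{1+\eta},
\end{equation}
there are at least $X\log^{-k_0}X$ primes $p\in\cP\cap(X,2X]$ for which $|L(p)|$ is a $P_2$ whose prime factors exceed $X^{1/8}$.
\end{thm}

\begin{cor}\label{mainCor}
With $\cP=\cP_C$ and $k_0$ as above, the following hold.
\begin{enumerate}
\item[(a)] For all but at most $k_0$ admissible forms $an+b$, there are infinitely many $p\in\cP$ such that $ap+b$ is a $P_2$.
\item[(b)] All but $O(\log\log X)$ of the admissible $N\leq X$ are the sum of a prime in $\cP$ and a $P_2$.
\item[(c)] For every sufficiently large $N$, the equation $N=ap+P_2$ has a solution with $p\in\cP$ for all but at most $k_0$ of the $a\leq N^{\eta/2}$ for which $an-N$ is admissible.
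\end{enumerate}
\end{cor}

Admissibility is a finite condition. Let $D$ be the absolute value of the discriminant of $K$. Lemma \ref{ChebLem} below shows that a form is admissible exactly when $ab$ is even and $(an_0+b,D)=1$ for some class $n_0 \pmod D$ containing infinitely many primes of $\cP_C$. For example, let $\cP_C$ be the set of primes modulo which $x^5-x-1$ splits completely. Then $n+h$ is admissible for every even $h\neq 0$, and so the first half of Theorem \ref{ChenThm} holds for these primes for all but finitely many even $h$.

For general $K$ we know of no earlier result giving finiteness in (a), and the only published bound we know for the exceptional set in (b) is the $O(X\log^{-A}X)$ implied by \cite{Kane}. Our argument uses nothing about $\cP_C$ except that it has a positive level of distribution. The general statement is Theorem \ref{generalThm}, and in Section \ref{appSec} we apply it to Sato--Tate conditions.

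Our results fall short of a full analogue of Theorem \ref{ChenThm} in two ways. We cannot identify the exceptional forms, and in particular we do not show that $n+2$ is not among them. Also, the number of primes that we produce is smaller than the expected number by a power of $\log X$. We will see in Section \ref{togetherSec} that a positive level of distribution is not by itself enough to remove the exceptions.

\section{Overview}

We first recall how Theorem \ref{ChenThm} is proved and why that proof does not carry over. We then describe what we do instead.

\subsection{The Proof of Theorem \ref{ChenThm}}\label{ChenSec}

Chen applies a weighted linear sieve to the numbers $p+h$, using the Bombieri--Vinogradov theorem up to level nearly $X^{1/2}$. This gives a lower bound for a count which includes the $P_2$'s, but which also includes certain products $p_1p_2p_3$. To remove these he switches the roles of the variables, and bounds the number of primes of the form $p_1p_2p_3-h$ by an upper bound sieve. The second quantity turns out to be slightly smaller than the first.

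If $p$ must lie in $\cP_C$, then the first step needs a level of distribution that is not known in general. The second step has a further difficulty. Restricting to $\cP_C$ multiplies the lower bound by $|C|/|G|$, while sieving $p_1p_2p_3-h$ detects only the congruence conditions implied by $C$. For a general class the upper bound is therefore far too large.

\subsection{Outline of Our Proof}

We consider many forms $L_1,\ldots,L_k$ at once, and show that they cannot all be exceptional. We weight the integers $n$ of size $X$ by a sieve weight of level less than $X^\theta$, chosen to have two properties.

The first is that $n$ lies in $\cP$ with probability at least a fixed multiple of the sieve upper bound for the probability that $n$ is prime. This is the only place where $\cP$ enters.

The second is that, with probability as close to 1 as we wish, some $|L_i(n)|$ is a $P_2$. This remains true when the weight is multiplied by an upper bound sieve for the primality of $n$. We prove it by computing the variance of a sum of $k$ sieve minorants for the $P_2$'s. The minorants have level nearly $X^{5/9}$, but their correlations are needed only over the integers, where Weil's bound is available. The two properties together give a prime $p\in\cP$ for which some $|L_i(p)|$ is a $P_2$.

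The weights are a version of those of Maynard \cite{Maynard} and Tao. Second moments under such weights were used by Banks, Freiberg and Maynard \cite{BFM}. The closest precedent is the work of McGrath \cite{McGrath}, who used a variance calculation to find a sum of two squares in each part of a partitioned tuple. Our minorant is Richert's \cite{Richert}. Taking its second moment at level $X^{5/9}$, with the small primes sieved separately, is an idea from Matom\"aki's work on almost primes in short intervals \cite{Matomaki}. What we add is the use of this concentration, relative to a majorant for the primes, as a substitute for both of Chen's steps, together with the uniformity in the forms needed for the Goldbach problem.

Section \ref{prelimSec} collects the results that we quote. In Section \ref{largeSec} we construct the minorant and compute its correlations. In Section \ref{smallSec} we construct the weights attached to the small primes, working in a Poisson model. In Section \ref{proofSec} we return to the integers and prove Theorem \ref{mainThm}. Section \ref{appSec} gives the application to Sato--Tate conditions.

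\section{Preliminaries}\label{prelimSec}

\subsection{Asymptotic Notation}

The letters $p$ and $\ell$ denote primes, $e(x)=e^{2\pi ix}$, and $\gamma$ is Euler's constant. We write $\Pi=\pi(2X)-\pi(X)$. Except in Section \ref{smallSec}, asymptotic notation refers to $X\to\infty$. Unless called absolute, implied constants and $o(1)$ terms may depend on the set of primes and on all fixed parameters, including the number of forms. They never depend on the forms themselves.

\subsection{Primes in Progressions}

\begin{defn}
Let $(n_0,D)=1$. A set of primes $\cP$ is \emph{well distributed in the class $n_0\pmod D$} if there are constants $c,\theta\in(0,1]$ and $B>0$, and for each large $X$ a function $f_X$ on the primes in $(X,2X]$ with $-B\leq f_X\leq\one_\cP$, such that for every $A$
\begin{equation}\label{levelEqn}
\sum_{\substack{q\leq X^\theta\\(q,D)=1}}\max_{(v,q)=1}\Bigg|\sum_{\substack{X<p\leq 2X\\ p\equiv n_0\ (D),\ p\equiv v\ (q)}}f_X(p)-\frac{c\,\Pi}{\phi(q)}\Bigg|\ll_A X\log^{-A}X.
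\end{equation}
\end{defn}

The Bombieri--Vinogradov theorem gives \eqref{levelEqn} for $f_X=1$, $D=1$, $c=1$ and any $\theta<1/2$.

\begin{lem}\label{ChebLem}
Let $D$ be the absolute value of the discriminant of $K$. Then $\cP_C$ is well distributed in each class modulo $D$ which contains infinitely many of its elements.
\end{lem}
\begin{proof}
Murty and Murty \cite{MM} prove the following. For a Galois extension $K'/\Q$ with group $G'$, and a conjugacy class $C'$, there is a $\theta>0$ such that for all $A$
$$
\sum_{\substack{q\leq x^\theta\\ K'\cap\Q(\zeta_q)=\Q}}\max_{(v,q)=1}\max_{y\leq x}\left|\#\{p\in\cP_{C'}:p\leq y,\ p\equiv v\ (q)\}-\frac{|C'|}{|G'|}\frac{\pi(y)}{\phi(q)}\right|\ll_A \frac{x}{\log^{A}x}.
$$
Take $K'=K(\zeta_D)$. The primes of $\cP_C$ in the given class modulo $D$ are those whose Artin symbol lies in a certain non-empty union of conjugacy classes of $G'$. If $(q,D)=1$, then $K'\cap\Q(\zeta_q)$ is unramified at every prime, and so equals $\Q$. Thus \eqref{levelEqn} holds with $f_X=\one_{\cP_C}$.
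\end{proof}

\subsection{Sieve Weights}

Let $\cR$ be a set of primes less than $z$. By \emph{upper and lower sieve weights for $\cR$ of level $y$} we mean numbers $\xi_d^\pm\in[-1,1]$, supported on squarefree $d\leq y$ composed of primes in $\cR$, such that $\xi_1^\pm=1$ and
$$
\sum_{d|n}\xi_d^-\leq\one[n\textrm{ has no prime factor in }\cR]\leq\sum_{d|n}\xi_d^+.
$$
We need the fundamental lemma (\cite{FI}, Lemma 6.8) and two cases of the linear sieve (\cite{Rosser}; see also \cite{FI}, Chapters 11 and 12).

\begin{lem}\label{fundLem}
Let $\kappa\geq 1$ and $s\geq 9\kappa+1$. There are sieve weights $\xi^\pm$ for $\cR$ of level $z^s$ with the following property. Let $g$ be multiplicative, with $0\leq g(\ell)<1$ and
$$
\prod_{\ell\in\cR,\ u\leq\ell<v}(1-g(\ell))^{-1}\leq 2\left(\frac{\log v}{\log u}\right)^\kappa\qquad(2\leq u<v).
$$
Put $V=\prod_{\ell\in\cR}(1-g(\ell))$. Then $0\leq\pm\left(\sum_d\xi_d^\pm g(d)-V\right)\leq 2^{10}e^{9\kappa-s}V$.
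\end{lem}

\begin{lem}\label{linearLem}
Let $V=\prod_{\ell\in\cR}(1-1/\ell)$. There are upper sieve weights $\xi^+$ for $\cR$ of level $z^3$, and lower sieve weights $\xi^-$ for $\cR$ of level $z^4$, such that uniformly in $\cR$, as $z\to\infty$,
$$
\sum_d\frac{\xi_d^+}{d}\leq\left(\frac{2e^\gamma}{3}+o(1)\right)V,\qquad
\sum_d\frac{\xi_d^-}{d}\geq\left(\frac{e^\gamma\log 3}{2}-o(1)\right)V.
$$
In either case, if the level is written as $RS$ with $R,S\geq 1$, then every $d$ in the support can be written as $rs$ with $r\leq R$ and $s\leq S$.
\end{lem}

The last statement is Iwaniec's observation \cite{IwErr}, and we recall the reason for it. If $d=\ell_1\ell_2\cdots$, with $\ell_1>\ell_2>\cdots$, is in the support of Rosser's weights, then $\ell_1\cdots\ell_{j-1}\ell_j^2\leq RS$ for every $j$. So if $\ell_1\cdots\ell_{j-1}=rs$ with $r\leq R$ and $s\leq S$, then either $r\ell_j\leq R$ or $s\ell_j\leq S$.

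\subsection{Kloosterman Sums}

Completing the sum and applying Weil's bound (\cite{IK}, Corollary 11.12) gives the standard estimate
\begin{equation}\label{KloostEqn}
\sum_{\substack{T\leq d<2T\\(d,q)=1}}e\left(\frac{v\bar d}{q}\right)\ll_\epsilon q^{1/2+\epsilon}+\frac{T\,(v,q)}{q}\qquad(T\geq 1),
\end{equation}
where $\bar d$ is the inverse of $d$ modulo $q$. The second term comes from the Ramanujan sum at frequency zero.

\section{A Minorant for Almost Primes}\label{largeSec}

In this Section we fix $k$ and $0<\delta<1/100$, and put
\begin{equation}\label{MEqn}
M=200\,\delta^{-1}4^{1/\delta},\qquad Y=X^{0.996}.
\end{equation}
Let $L_i(n)=a_in+b_i$, for $1\leq i\leq k$, be distinct forms satisfying \eqref{sizeEqn}, and let $L_0(n)=n$. Note that $|L_i(n)|\leq 4X^{1+\eta}\leq Y^{1.005}$ for $0\leq n\leq 3X$.

\begin{defn}
A prime is \emph{good} if it does not divide the non-zero integer
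$$
\prod_{i=1}^k a_ib_i\prod_{1\leq i<j\leq k}(a_ib_j-a_jb_i).
$$
\end{defn}

Modulo a good prime each of $L_0,\ldots,L_k$ has exactly one root, and these roots are distinct. For fixed $t>0$, all but $O(1)$ of the primes $\ell\geq X^t$ are good.

\subsection{Construction}

\begin{prop}\label{PhiProp}
For large $X$ there are real numbers $\lambda_d$, supported on products of distinct good primes $\ell\geq X^\delta$, such that $\Phi(n)=\sum_{d|n}\lambda_d$ has the following properties.
\begin{enumerate}
\item[(a)] We have $\sum_d\lambda_d/d=1$ and $|\lambda_d|\leq M$. Also $|\Phi(n)|\leq M$ for $0<|n|\leq X^2$.
\item[(b)] Suppose that $1<|n|\leq Y^{1.005}$, that $|n|$ is a product of distinct good primes $\ell\geq X^\delta$, and that $\Phi(n)>0$. Then $|n|$ is a $P_2$ whose prime factors exceed $X^{1/8}$.
\item[(c)] Each $d$ in the support has a factorization $d=rs$ of one of the types
$$
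\textrm{(I)}\quad r\leq Y^{4/9},\ s\leq Y^{1/9};\qquad\quad
\textrm{(II)}\quad Y^{4/9}<r\leq Y^{0.46},\ rs\leq Y^{0.54}.
$$
\end{enumerate}
\end{prop}
\begin{proof}
Let $z=Y^{5/36}$, so that $z>X^{1/8}$. Let $\xi^-$ be the lower weights of Lemma \ref{linearLem} for the good primes in $[X^\delta,z)$. They have level $Y^{5/9}$. Put $\alpha(u)=5/9$ for $u\leq 4/9$, and $\alpha(u)=0.54$ for $u>4/9$. For a good prime $\ell=Y^{u_\ell}$ with $5/36\leq u_\ell<0.46$, define $z_\ell$ by $\ell z_\ell^3=Y^{\alpha(u_\ell)}$. Then $X^{1/50}\leq z_\ell\leq z$. Let $\xi^{+,\ell}$ be the upper weights of Lemma \ref{linearLem} for the good primes in $[X^\delta,z_\ell)$. With $\ell$ running over the primes just described, set
$$
\Phi_0(n)=\frac38\sum_{d|n}\xi_d^- -\sum_{\ell|n}(0.46-u_\ell)\sum_{d|n}\xi_d^{+,\ell}=\sum_{d|n}\lambda_d^0.
$$
Each $d$ arises at most once on the right, so $|\lambda_d^0|\leq 1$.

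Lemma \ref{linearLem} gives a factorization of type (I) for the support of $\xi^-$. Applied with $R=Y^{4/9}/\ell$, it also gives one for the terms with $u_\ell\leq 4/9$. The remaining terms are of type (II), with $r=\ell$. This proves (c) for $\Phi_0$.

Let $n$ have the size and factorization described in (b). If $n$ has a prime factor less than $z$, then $\Phi_0(n)\leq 0$ by the sieve inequalities. If not, then
$$
\Phi_0(n)=\frac38-\sum_{\ell|n}\max\left(0,\,0.46-\frac{\log\ell}{\log Y}\right).
$$
When $n$ has at least three prime factors, this is at most $0.375-(1.38-1.005)=0$. This proves (b) for $\Phi_0$.

By Lemma \ref{linearLem} and Mertens' estimates,
$$
\sum_d\frac{\lambda_d^0}{d}\geq\frac{2e^\gamma\delta}{0.996}\left(\frac{27}{40}\log 3-\int_{5/36}^{0.46}\frac{0.46-u}{u(\alpha(u)-u)}\,du-o(1)\right).
$$
We have $\frac{27}{40}\log 3>0.7415$. The part of the integral with $u\leq 4/9$ equals
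$$
0.828\log\frac{16}{5}-0.172\log\frac{15}{4}<0.7358.
$$
The rest of it is at most $\frac12(0.46-\frac49)^2/(\frac49\cdot 0.08)<0.0035$. Hence the bracket exceeds $0.002$, and $\sum_d\lambda_d^0/d\geq\delta/200$ for large $X$.

We obtain $\Phi$ by dividing $\Phi_0$ by this sum, so that $|\lambda_d|\leq 200/\delta$. An integer with $0<|n|\leq X^2$ has at most $2/\delta$ prime factors $\ell\geq X^\delta$, and hence at most $4^{1/\delta}$ divisors in the support. This gives (a).
\end{proof}

\subsection{Correlations}

Fix a smooth function $\psi$ with $\one_{[1,2]}\leq\psi\leq\one_{[1/2,3]}$, and let $I_\psi=\int\psi$.

\begin{prop}\label{corrProp}
Let $\Theta(n)$ be one of the functions $1$, $\Phi(L_i(n))$, or $\Phi(L_i(n))\Phi(L_j(n))$, where $1\leq i,j\leq k$ and $i\neq j$. Let $q\leq X^\eta$ have all of its prime factors less than $X^\delta$. Then for every $v$,
$$
\sum_{n\equiv v\ (q)}\psi(n/X)\Theta(n)=\frac{I_\psi X}{q}\left(1+O(X^{-\delta})\right)+O(X^{0.999}).
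$$
\end{prop}
\begin{proof}
In the first two cases we expand $\Theta$ and count the integers in each progression with error $O(1)$. The total error is $O(Y^{5/9})$.

Consider the third case. Choose one factorization as in Proposition \ref{PhiProp}(c) for each element of the support. Expand both copies of $\Phi$, and divide the result into four parts according to the types of the two divisors. In each part we factor one of the divisors as $rs$, choosing a divisor of type (I) if there is one, and we call the other divisor $d$. We claim that
\begin{equation}\label{rangeEqn}
dr\leq Y,\qquad dr^{5/2}s^3\leq Y^2,\qquad d^3r^2s^2\leq Y^3.
\end{equation}
If $rs$ has type (I), this follows from $d\leq Y^{5/9}$. Otherwise $d,rs\leq Y^{0.54}$. Then the first and third bounds are clear, and $dr^{5/2}s^3=d(rs)^3r^{-1/2}\leq Y^{2.16-2/9}\leq Y^2$.

Name the two forms $L(n)=an+b$ and $L'(n)=a'n+b'$, so that the conditions are $d|L(n)$ and $rs|L'(n)$. Since only good primes occur, there are no such $n$ unless $(d,rs)=1$, and we assume this from now on. Put $Q=aq\leq X^{2\eta}$, which is coprime to $drs$. Choose an integer $w$ with
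$$
w\equiv av+b\pmod Q,\qquad a'w\equiv a'b-ab'\pmod\ell
$$
for every good prime $\ell\in[X^\delta,X]$. Then $(w,rs)=1$. Since $aL'=a'L+ab'-a'b$, the substitution $L(n)=dx$ turns our conditions on $n$ into the single condition $x\equiv w\bar d\pmod{Qrs}$ on the integer $x$. By Poisson summation, the sum of $\psi(n/X)$ over these $n$ is
\begin{equation}\label{PoissonEqn}
\frac{1}{Qrs}\sum_{h}e\left(\frac{hw\bar d}{Qrs}\right)\int\psi\left(\frac{dy-b}{aX}\right)e\left(\frac{-hy}{Qrs}\right)\,\mathrm{d}y.
\end{equation}

The term $h=0$ is $I_\psi X/(qdrs)$. Summing it over all four parts gives the main term. Indeed $\sum\lambda_d/d=1$, and the pairs of divisors with a common prime factor contribute $O(X^{-\delta})$ to $(\sum|\lambda_d|/d)^2$.

For the other terms, we restrict to $d\in[T,2T)$, $r\in[R,2R)$ and $s\in[S,2S)$. There are $O(\log^3X)$ such ranges, and in each non-empty one $(T,R,S)$ satisfies \eqref{rangeEqn}. Put $H=X^{2\eta-1}TRS$. The $h$-th term of \eqref{PoissonEqn} has absolute value $\frac{X}{qdrs}|\hat\psi(\frac{hX}{qdrs})|$, so the terms with $|h|>H$ contribute $O(1)$ in total. We may therefore assume that $H\geq 1$.

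Let $\mathcal E$ be the contribution of $0<|h|\leq H$. The integrand vanishes unless $|y|\leq 4X^{1+\eta}/T$. Taking the integral outside and fixing the worst $y$, we find that $\mathcal E\ll X^{3\eta}H^{-1}\Sigma$, where
$$
\Sigma=\sum_{R\leq r<2R}\ \sum_{\substack{T\leq d<2T\\(d,Qr)=1}}\Bigg|\sum_{0<|h|\leq H}\ \sum_{\substack{S\leq s<2S\\(s,d)=1}}\beta(h,r,s)\,e\left(\frac{hw\bar d}{Qrs}\right)\Bigg|.
$$
Here $|\beta|\leq 1$, and $\beta$ vanishes unless $(w,rs)=1$. By Cauchy--Schwarz,
$$
\Sigma^2\ll TR\sum_r\sum_{\substack{h,h',s,s'\\(w,rss')=1}}\Bigg|\sum_{\substack{T\leq d<2T\\(d,Qrss')=1}}e\left(\frac{w(hs'-h's)\bar d}{Qrss'}\right)\Bigg|.
$$
There are $O(X^\eta HS)$ quadruples with $hs'=h's$, and for these the inner sum is $O(T)$. For the others we have $(w(hs'-h's),Qrss')\leq 4QHS$. So by \eqref{KloostEqn} the inner sum is $O(X^{2\eta}(R^{1/2}S+TH/(RS)))$. Therefore
$$
\Sigma^2\ll X^{2\eta}TR^2\left(HST+H^2R^{1/2}S^3+H^3ST/R\right).
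$$
Inserting the value of $H$ and using \eqref{rangeEqn}, we get
$$
\mathcal E^2\ll X^{10\eta}\left(XTR+TR^{5/2}S^3+T^3R^2S^2/X\right)\ll X^{1+10\eta}Y=X^{1.997}.
$$
Summing over the ranges completes the proof.
\end{proof}

\section{Weights for the Small Primes}\label{smallSec}

The number of primes in $[X^u,X^{2u})$ dividing a random integer is modelled by a Poisson variable of mean $\log 2$. A polynomial in such counts is a divisor sum, whose length is determined by the degree. In this Section we construct the polynomials that we need. The variable $X$ does not appear.

Fix $0<\sigma<\eta$. For an even integer $m\geq 2$, put $\delta=\sigma/(5m)$ and $\beta=2/m!$, and define $M$ by \eqref{MEqn}. Since $M$ grows only exponentially with $m$, we can fix $m$ so that
\begin{equation}\label{betaEqn}
M\beta e^\beta\leq 1/2.
\end{equation}

Let $J$ be a positive integer, and put $t=\delta 2^{-J}$. Let $Z=(Z_1,\ldots,Z_J)$ consist of independent Poisson variables of mean $\log 2$. Each of them vanishes with probability $1/2$.

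\begin{defn}
The \emph{cost} of a polynomial in the $Z_j$ is its weighted degree, where $Z_j$ has weight $\delta 2^{1-j}$. The same definition applies to polynomials in independent copies $(Z_{i1},\ldots,Z_{iJ})$ of $Z$.
\end{defn}

\subsection{Sifting Polynomials}

The following is the Brun--Hooley sieve (see \cite{FH}) in our setting.

\begin{defn}
Let $u_j=\binom{Z_j-1}{jm}$ and $v_j=\binom{Z_j}{jm+1}$, regarded as polynomials, and let
$$
U=\prod_{j=1}^J u_j,\qquad E=\sum_{j=1}^J v_j\prod_{j'\neq j}u_{j'}.
$$
\end{defn}

Both $U$ and $E$ have cost at most $4m\delta+\delta\leq\sigma$.

\begin{lem}\label{BHLem}
\begin{enumerate}
\item[(a)] We have $U,E\geq 0$. If $Z=0$ then $U=1$ and $E=0$, and otherwise $U\leq E$.
\item[(b)] We have $\E[U]\leq 3t/\delta$.
\item[(c)] Let $h=h(Z_J,\ldots,Z_{J-R+1})$, where $h$ is a fixed real polynomial in $R$ variables. As $J\to\infty$,
\begin{align*}
\E[h^2E]&\leq\left(\beta e^\beta h(0)^2+o(1)\right)2^{-J},\\
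\E[h^2(U+E)^2]&\leq\left(e^{64}h(0)^2+o(1)\right)2^{-J}.
\end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
If $Z_j=0$, then $u_j=1$ and $v_j=0$, since $m$ is even. If $Z_j\geq 1$, then $0\leq u_j\leq v_j$ by Pascal's rule. This gives (a).

We have $\E[v_j]=(\log 2)^{jm+1}/(jm+1)!$, so $\sum_j 2\E[v_j]\leq\beta$. Also $\E[u_j]\leq\frac12(1+2\E[v_j])$. By independence,
$$
\E[U]\leq e^\beta 2^{-J},\qquad \E[E]\leq\beta e^\beta 2^{-J}.
$$
The first of these gives (b). Next, $U+E\leq\prod_j(\one[Z_j=0]+2v_j)$. The $j$-th factor has mean square $\frac12(1+8\E[v_j^2])$, and $\sum_j\E[v_j^2]\leq\E[4^{Z_1}]=8$. So the product has mean square at most $e^{64}2^{-J}$.

To prove (c), apply these bounds to the first $J-R$ variables. For each of the last $R$ variables, $u_j\to\one[Z_j=0]$ and $v_j\to 0$ pointwise as $J\to\infty$, and both are at most $2^{Z_j}$. By dominated convergence, the expectation over these $R$ variables tends to $2^{-R}h(0)^2$ for each term containing none of their $v_j$, and to zero for the other terms.
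\end{proof}

\subsection{A Weight for One Form}

Let $P_0,P_1,\ldots$ be the orthonormal Charlier polynomials for the Poisson law of mean $\log 2$. They form a basis of $L^2$, and $P_n$ has degree $n$. For bounded $f$ and $n\geq 1$ they satisfy the summation by parts formula
\begin{equation}\label{CharlierEqn}
\E\left[(f(Z_1+1)-f(Z_1))P_{n-1}(Z_1)\right]=\sqrt{n/\log 2}\ \E[f(Z_1)P_n(Z_1)].
\end{equation}
For a function $f$ of $R$ independent such variables $y_1,\ldots,y_R$, we write $f=\sum_{\mathbf n}\hat f(\mathbf n)P_{\mathbf n}$, where $P_{\mathbf n}=\prod_r P_{n_r}(y_r)$. We put $|\mathbf n|=\sum_r 2^rn_r$. When $y_r=Z_{J+1-r}$, the polynomial $P_{\mathbf n}$ has cost $t|\mathbf n|$.

\begin{lem}\label{hLem}
For every $R\geq 1$ there is a real polynomial $h(y_1,\ldots,y_R)$ with
$$
h(0)=1,\qquad \E[h^2]\leq 4/R^2,\qquad \sum_{\mathbf n}|\mathbf n|\,\hat h(\mathbf n)^2\leq 10R\,\E[h^2].
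$$
\end{lem}
\begin{proof}
Let $\tau\in\{0,\ldots,R\}$ be the length of the initial run of zeros in $(y_1,\ldots,y_R)$. Then $\tau\geq r$ with probability $2^{-r}$ for $r\leq R$, so
$$
1/2\leq\E[\tau^2]\leq\sum_{r\geq 1}(2r-1)2^{-r}=3.
$$
Increasing $y_r$ by one decreases $\tau$ by $\max(0,\tau-r+1)$, which has mean square at most $3\cdot 2^{1-r}$. By \eqref{CharlierEqn} and Parseval's identity, $\sum_{\mathbf n}n_r\hat\tau(\mathbf n)^2\leq 3\cdot 2^{1-r}\log 2$. Hence
$$
\sum_{\mathbf n}|\mathbf n|\,\hat\tau(\mathbf n)^2\leq 6R\log 2\leq 9R\,\E[\tau^2].
$$
The partial sums of the expansion of $\tau$ converge in $L^2$, and so also at the point $0$, where $\tau=R$. We take $h$ to be a sufficiently long partial sum, divided by its value at $0$.
\end{proof}

Weighting by $h^2$ thus raises the probability of the event $Z=0$ by a factor $\gg R^2$, at an average cost of only $O(Rt)$. This is the form that the gain of Maynard and Tao takes here.

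\subsection{Putting it Together}

Let $U_i$ and $E_i$ denote $U$ and $E$ evaluated at the $i$-th copy of $Z$.

\begin{prop}\label{modelProp}
For every $0<\epsilon<1$ there are positive integers $J$ and $k$, a number $\mu>0$, and a real polynomial $W$ in the $Z_{ij}$ $(1\leq i\leq k,\ 1\leq j\leq J)$ of cost at most $\sigma$, such that
$$
\E[W^2]\geq\frac12,\qquad \E[W^2\Psi]\leq\epsilon,\qquad 2^{10}e^{9(k+1)-\sigma/t}\leq\epsilon,
$$
where
$$
\Psi=\left(1-\frac1\mu\sum_{i=1}^k(U_i-ME_i)\right)^2+\frac{M^2}{\mu^2}\sum_{i=1}^k(U_i+E_i)^2.
$$
\end{prop}
\begin{proof}
We fix a large $R$, take $h$ from Lemma \ref{hLem}, and then let $J\to\infty$. Put $k=\lfloor\sigma/(20Rt)\rfloor$. Then $k\to\infty$ and $\sigma/t\geq 20k$, so the third inequality holds for large $J$.

Let $h_i=h(Z_{iJ},\ldots,Z_{i,J-R+1})$ and $W_0=\prod_{i=1}^k\left(h_i/\E[h^2]^{1/2}\right)$. Then $W_0^2$ is the density of a probability measure, under which the $k$ copies of $Z$ are still independent. Let $\mu$ be the mean of $\sum_i(U_i-ME_i)$ under this measure, and put $\rho=2^{-J}/\E[h^2]$. We have $\E[h^2U]\geq 2^{-J}$. So Lemma \ref{BHLem}(c) and \eqref{betaEqn} show that for large $J$,
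$$
\mu\geq\frac{k\rho}{3},\qquad k\rho\geq\frac{\sigma}{21R\delta}\cdot\frac{R^2}{4}\geq\frac{R}{10}.
$$
The mean of the first term of $\Psi$ is $\mu^{-2}$ times the variance of a sum of independent variables. Using $|U-ME|\leq M(U+E)$ and Lemma \ref{BHLem}(c), we get
$$
\E[W_0^2\Psi]\leq\frac{2M^2k}{\mu^2}\cdot 2e^{64}\rho\leq\frac{360e^{64}M^2}{R}.
$$
We choose $R$ so that this is at most $\epsilon/4$.

It remains to reduce the cost. Expand $W_0$ in the basis $\prod_i P_{\mathbf n_i}$. Let $W$ be the part with $\sum_i|\mathbf n_i|\leq 20Rk$, and let $W_1=W_0-W$. Then $W$ has cost at most $20Rkt\leq\sigma$.

Choose $\mathbf n$ at random with probability $\hat h(\mathbf n)^2/\E[h^2]$, and let $T_1,\ldots,T_k$ be independent copies of $|\mathbf n|$. Their law does not depend on $J$. They are bounded by some $T_*$, and they have mean at most $10R$. By Hoeffding's inequality there is a $c_1>0$, depending only on $h$, such that for large $k$
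\begin{equation}\label{HoeffEqn}
\mathbb P\left(T_2+\cdots+T_k>20Rk-T_*\right)\leq e^{-c_1k}.
\end{equation}
By orthonormality $\E[W_1^2]\leq e^{-c_1k}$, and so $\E[W^2]\geq 1/2$.

For each $i$ we can write
$$
W_1=\sum_{\mathbf n}\frac{\hat h(\mathbf n)}{\E[h^2]^{1/2}}\,P_{\mathbf n}\,B_{\mathbf n},
$$
where $P_{\mathbf n}$ is evaluated at the $i$-th copy and $B_{\mathbf n}$ depends only on the other copies. The sum has a bounded number of terms. We have $\E[B_{\mathbf n}^2]\leq e^{-c_1k}$ by \eqref{HoeffEqn}, and $\E[P_{\mathbf n}^2(U+E)^2]=O(1)$ by Lemma \ref{BHLem}(c). Hence $\E[W_1^2(U_i+E_i)^2]=O(e^{-c_1k})$. Since
$$
\Psi\leq 2+\frac{(2k+1)M^2}{\mu^2}\sum_{i=1}^k(U_i+E_i)^2
$$
and $\mu\geq 1/30$, it follows that $\E[W_1^2\Psi]=O(k^2e^{-c_1k})$. Finally $W^2\leq 2W_0^2+2W_1^2$, so $\E[W^2\Psi]\leq\epsilon$ for large $J$.
\end{proof}

\section{Proof of Theorem \ref{mainThm}}\label{proofSec}

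Most of this Section is devoted to the following Proposition, from which Theorem \ref{mainThm} follows by the pigeonhole principle.

\begin{prop}\label{keyProp}
Let $\cP$ be well distributed in the class $n_0\pmod D$. Then there is a $k$ such that the following holds for large $X$. Let $L_1,\ldots,L_k$ be distinct forms satisfying \eqref{sizeEqn}, and let $\cL(n)=nL_1(n)\cdots L_k(n)$. Suppose that $(\cL(n_0),D)=1$, and that for every prime $\ell\nmid D$ the number $\omega_\ell$ of roots of $\cL$ modulo $\ell$ is less than $\ell$. Then there are $\gg X\log^{-k-1}X$ primes $p\in\cP\cap(X,2X]$ for which some $|L_i(p)|$ with $1\leq i\leq k$ is a $P_2$ whose prime factors exceed $X^{1/8}$.
\end{prop}

We choose the parameters in the following order. Take $c$ and $\theta$ from \eqref{levelEqn}, and put $\sigma=\min(\theta,\eta)/7$. Choose $m$, $\delta$ and $M$ as in Section \ref{smallSec}. Put $\epsilon=c\delta/200$, and take $J$, $t$, $k$, $\mu$ and $W$ from Proposition \ref{modelProp}. None of these depends on $X$ or on the forms.

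\subsection{From the Model to the Integers}

For $0\leq i\leq k$ and $1\leq j\leq J$, let $Z_{ij}(n)$ be the number of good primes in $[X^{\delta 2^{-j}},X^{\delta 2^{1-j}})$ that divide $L_i(n)$. If $F$ is a polynomial in the $Z_{ij}$, we write $F(n)$ for its value at these counts. We continue to write $\E[F]$ for its mean in the model, which now has $k+1$ independent copies of $Z$.

\begin{lem}\label{transferLem}
Let $F$ be a fixed polynomial of cost at most $5\sigma$. Then
$$
F(n)=\sum_q\sum_{v\bmod q}F_{q,v}\,\one[n\equiv v\ (q)],
$$
where $q\leq X^{5\sigma}$ runs over products of distinct primes in $[X^t,X^\delta)$, and $\sum_v|F_{q,v}|=O(1)$. Both $\sum F_{q,v}/q$ and $\sum F_{q,v}/\phi(q)$ are $\E[F]+o(1)$. If $F$ does not involve the $Z_{0j}$, then only reduced classes $v$ occur.
\end{lem}
\begin{proof}
By linearity we may take $F=\prod_{i,j}\binom{Z_{ij}}{r_{ij}}$. This counts the ways to choose, for each $i$ and $j$, a set of $r_{ij}$ good primes from the $j$-th interval that divide $L_i(n)$. A good prime cannot divide two of the $L_i(n)$, so the sets must be disjoint. Each choice of disjoint sets defines one residue class modulo the product $q$ of the chosen primes. This class is reduced if no prime is assigned to $L_0$. We have $q\leq X^{5\sigma}$ by the definition of cost, and each $q$ arises $O(1)$ times.

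The sum of $1/\ell$ over the good primes in any one of the intervals is $\log 2+o(1)$, and $\sum_{\ell\geq X^t}\ell^{-2}=o(1)$. So both sums in the statement are $\prod_{i,j}(\log 2)^{r_{ij}}/r_{ij}!+o(1)$, which is $\E[F]+o(1)$.
\end{proof}

We remove the primes below $X^t$ with the fundamental lemma. Call $n$ \emph{sifted} if $\cL(n)$ has no prime factor $\ell<X^t$ with $\ell\nmid D$. Define multiplicative functions by
$$
g(\ell)=\frac{\omega_\ell}{\ell},\qquad g_1(\ell)=\frac{\omega_\ell-1}{\ell-1}.
$$
These are the densities of the roots of $\cL$ among all classes and among the reduced classes. We have $g_1(\ell)\leq g(\ell)\leq(k+1)/\ell$. Let $V$ and $V_1$ be the products of $1-g(\ell)$ and of $1-g_1(\ell)$ over the primes $\ell<X^t$ with $\ell\nmid D$. Since $1-g_1(\ell)=(1-g(\ell))(1-1/\ell)^{-1}$, we have
\begin{equation}\label{VEqn}
V\gg\log^{-k-1}X,\qquad V_1\geq\frac{t\log X}{D}\,V.
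\end{equation}

Fix a prime $\ell_0\nmid D$, so large in terms of $k$ that $g$ and $g_1$ satisfy the hypothesis of Lemma \ref{fundLem}, with $\kappa=k+1$, on the primes above $\ell_0$. Apply that Lemma, with $s=\sigma/t$, to the primes in $(\ell_0,X^t)$ not dividing $D$. Sift the primes $\ell\leq\ell_0$ not dividing $D$ exactly, using the M\"obius function. The product of these two sieves gives functions $\nu^\pm(n)=\sum_{d|\cL(n)}\xi_d^\pm$, with $|\xi_d^\pm|\leq 1$ and $d=O(X^\sigma)$, such that
$$
\nu^-(n)\leq\one[n\textrm{ is sifted}]\leq\nu^+(n).
$$
Both functions vanish when $\cL(n)=0$. By the third inequality of Proposition \ref{modelProp},
\begin{equation}\label{fundEqn}
0\leq\pm\Big(\sum_d\xi_d^\pm g(d)-V\Big)\leq\epsilon V,\qquad
0\leq\pm\Big(\sum_d\xi_d^\pm g_1(d)-V_1\Big)\leq\epsilon V_1.
\end{equation}

\subsection{The Sum over Primes}

Let $\mathcal S$ be the set of sifted primes $p\in\cP\cap(X,2X]$ with $p\equiv n_0\pmod D$.

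\begin{lem}\label{lowerLem}
For large $X$,
$$
\sum_{p\in\mathcal S}W(p)^2\geq\frac{ctXV}{5D}.
$$
\end{lem}
\begin{proof}
Both $\nu^+$ and $\nu^+-\nu^-$ are non-negative. So for every prime $p\in(X,2X]$,
$$
\one[p\in\mathcal S]\geq\one[p\equiv n_0\ (D)]\,f_X(p)\nu^+(p)-\left(\nu^+(p)-\nu^-(p)\right).
$$
Multiply by $W(p)^2$, sum over $p$, and expand $\nu^\pm$ and $W^2$, using Lemma \ref{transferLem} for the latter. Only reduced classes contain any of these primes. The moduli $q$ that occur are squarefree, coprime to $D$, and at most $X^{7\sigma}$. The coefficients attached to a given $q$ have total size $O(\tau_{k+1}(q))$, where $\tau_{k+1}$ is the generalized divisor function.

We apply \eqref{levelEqn} to the first term, and the Bombieri--Vinogradov theorem to the second. The error for any one class is trivially $O(X/\phi(q))$. So Cauchy--Schwarz removes the divisor function, and the total error is $O(X\log^{-A}X)$ for every $A$. By \eqref{fundEqn}, the main terms add up to at least
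$$
(c-2\epsilon)\,\Pi\,V_1\left(\E[W^2]+o(1)\right).
$$
The Lemma follows from \eqref{VEqn}, since $c-2\epsilon\geq c/2$, $\E[W^2]\geq 1/2$ and $\Pi\sim X/\log X$.
\end{proof}

\subsection{The Sum over Integers}

For $1\leq i\leq k$ put $G_i(n)=U_i(n)\Phi(L_i(n))-ME_i(n)$, and let
$$
\Psi^*=1-\frac2\mu\sum_i G_i+\frac{1}{\mu^2}\sum_{i\neq j}G_iG_j+\frac{M^2}{\mu^2}\sum_i(U_i+E_i)^2,
$$
where the indices run from $1$ to $k$. Suppose that $0\leq n\leq 3X$ and $\cL(n)\neq 0$. Then $|G_i|\leq M(U_i+E_i)$ by Proposition \ref{PhiProp}(a), and so
\begin{equation}\label{PsiEqn}
\Psi^*(n)\geq\Big(1-\frac1\mu\sum_i G_i(n)\Big)^2.
\end{equation}
The advantage of $\Psi^*$ over the right hand side is that it contains no term $\Phi(L_i(n))^2$.

\begin{lem}\label{upperLem}
For large $X$,
$$
\sum_{p\in\mathcal S}W(p)^2\Psi^*(p)\leq\frac{ctXV}{10D}.
$$
\end{lem}
\begin{proof}
For $p\in\mathcal S$ we have $\psi(p/X)=\nu^+(p)=U_0(p)=1$. The sum is therefore at most
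\begin{equation}\label{intSumEqn}
\sum_{n\equiv n_0\ (D)}\psi(n/X)\,\nu^+(n)\,U_0(n)\,W(n)^2\,\Psi^*(n),
\end{equation}
since every term here is non-negative.

Now $U_0W^2\Psi^*$ is a combination of the functions $\Theta$ of Proposition \ref{corrProp}. Its coefficients are fixed polynomials of cost at most $5\sigma$. Expand these by Lemma \ref{transferLem}, and expand $\nu^+$. This produces $O(X^{2\eta})$ progressions, with bounded coefficients. Their moduli are at most $X^{7\sigma}\leq X^\eta$, and have all prime factors less than $X^\delta$. So Proposition \ref{corrProp} applies to each of them, with total error $O(X^{1-\delta/2})$.

The main term of Proposition \ref{corrProp} does not depend on $\Theta$. Thus \eqref{intSumEqn} equals
$$
\frac{I_\psi X}{D}\Big(\sum_d\xi_d^+g(d)\Big)\left(\E[U_0W^2\Psi']+o(1)\right)+O(X^{1-\delta/2}),
$$
where $\Psi'$ is obtained from $\Psi^*$ by replacing $\Phi$ with 1. Explicitly,
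$$
\Psi'=\Psi-\mu^{-2}\sum_i(U_i-ME_i)^2\leq\Psi.
$$
In the model, $U_0$ is independent of $W^2\Psi$. So Lemma \ref{BHLem}(b) and Proposition \ref{modelProp} give $\E[U_0W^2\Psi']\leq 3\epsilon t/\delta$. By \eqref{VEqn}, \eqref{fundEqn} and $I_\psi\leq 5/2$, the sum \eqref{intSumEqn} is at most $20\epsilon tXV/(\delta D)$ for large $X$. This is the required bound, since $\epsilon=c\delta/200$.
\end{proof}

\subsection{Putting it Together}\label{togetherSec}

\begin{proof}[Proof of Proposition \ref{keyProp}]
For $p\in\mathcal S$, no $L_i(p)$ has a prime factor less than $X^t$. For the primes dividing $D$ this follows from $(\cL(n_0),D)=1$. Call $p$ \emph{regular} if each $|L_i(p)|$, for $1\leq i\leq k$, exceeds 1 and is a product of distinct good primes. A form has at most one root modulo any integer, and only $O(1)$ primes $\ell\geq X^t$ fail to be good. Hence the number of irregular $p\in\mathcal S$ is
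$$
\ll X^{1-t}+\sum_{X^t\leq\ell\leq X^{0.6}}\left(\frac{X}{\ell^2}+1\right)\ll X^{1-t}.
$$

Suppose that $p$ is regular, but that none of $|L_1(p)|,\ldots,|L_k(p)|$ is a $P_2$ with prime factors exceeding $X^{1/8}$. We claim that $G_i(p)\leq 0$ for each $i$. If $L_i(p)$ has a prime factor less than $X^\delta$, then $G_i\leq M(U_i-E_i)\leq 0$ by Lemma \ref{BHLem}(a). Otherwise $G_i(p)=\Phi(L_i(p))$, which is at most 0 by Proposition \ref{PhiProp}(b). It follows from \eqref{PsiEqn} that $\Psi^*(p)\geq 1$.

By Lemma \ref{upperLem}, such primes contribute at most $ctXV/(10D)$ to the sum in Lemma \ref{lowerLem}. The remaining primes of $\mathcal S$ therefore contribute at least $ctXV/(10D)$. On $\mathcal S$ we have $Z_{ij}(p)\leq 2/t$, so that $W(p)=O(1)$. Hence the irregular primes are negligible, and there are $\gg XV\gg X\log^{-k-1}X$ primes of the required kind.
\end{proof}

\begin{thm}\label{generalThm}
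Let $\cP$ be an infinite set of primes. Suppose that, for some $D$, it is well distributed in each class modulo $D$ which contains infinitely many of its elements. Then the conclusions of Theorem \ref{mainThm} and Corollary \ref{mainCor} hold for $\cP$, with constants depending on $\cP$.
\end{thm}
\begin{proof}
Let $k_1$ be the largest of the integers $k$ that Proposition \ref{keyProp} attaches to these classes. Put $P=D\prod_{\ell\leq k_1+1}\ell$ and $k_0=(P+2)k_1$. For each admissible form $L$, choose a prime $p_L\in\cP$, lying in one of these classes, with $(p_LL(p_L),P)=1$.

Suppose that more than $k_0$ admissible forms satisfying \eqref{sizeEqn} fail the conclusion of Theorem \ref{mainThm}. Then $k_1$ of them have the same value $n_0$ of $p_L$ modulo $P$. Take $k$ of these, where $k$ is the integer attached to $n_0\pmod D$. We have $(\cL(n_0),P)=1$, and $\omega_\ell\leq k+1<\ell$ for $\ell\nmid P$. So Proposition \ref{keyProp} applies. It shows that one of the $k$ forms takes a value of the required kind at $\gg X\log^{-k_1-1}X$ primes of $\cP\cap(X,2X]$. Since $k_0>k_1+1$, this is a contradiction for large $X$.

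We turn to Corollary \ref{mainCor}. Any $k_0+1$ fixed forms satisfy \eqref{sizeEqn} for all large $X$, and this gives (a). For (b), apply the above with $X=x/2$ to the forms $n-N$. For large $x$ we find that at most $k_0$ admissible $N\in(x,x^{1+\eta/2}]$ lack a representation. The large integers up to any given bound $X$ are covered by $O(\log\log X)$ such intervals. For (c), take $X=N^{1/(1+\eta)}$. If $N$ is large and $a\leq N^{\eta/2}$, then $a\leq X^\eta/2$. So \eqref{sizeEqn} holds for $an-N$, and $|ap-N|=N-ap$ for $p\leq 2X$.
\end{proof}

Theorem \ref{mainThm} and Corollary \ref{mainCor} follow from Theorem \ref{generalThm} and Lemma \ref{ChebLem}.

We note that the exceptions cannot be removed from Theorem \ref{generalThm}. Let $\cP$ consist of the primes $p$ for which $p+2$ has at least three distinct prime factors. Take $f_X(p)=\frac{1}{120}\binom{r}{3}$, where $r\leq 10$ is the number of prime factors of $p+2$ in $[X^{1/10},X^{1/9}]$. The Bombieri--Vinogradov theorem gives \eqref{levelEqn} with $D=1$ and $\theta=1/20$. Yet the admissible form $n+2$ is never a $P_2$ on $\cP$.

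\section{Application}\label{appSec}

We close by replacing the finite group $\Gal(K/\Q)$ with the Sato--Tate group of an elliptic curve. For a prime $p$ of good reduction for $E/\Q$, define $\theta_p\in[0,\pi]$ by $\#E(\mathbb F_p)=p+1-2\sqrt p\cos\theta_p$.

\begin{thm}
Let $E/\Q$ be an elliptic curve without complex multiplication, and let $I\subseteq[0,\pi]$ be an interval of positive length. For all but finitely many even $h$, there are infinitely many primes $p$ with $\theta_p\in I$ such that $p+h$ is a $P_2$. All but $O(\log\log X)$ of the even $N\leq X$ are the sum of a prime with $\theta_p\in I$ and a $P_2$.
\end{thm}
\begin{proof}
Let $\chi_n(\theta)=\sin((n+1)\theta)/\sin\theta$. By Newton and Thorne \cite{NT}, for each $n\geq 1$ there is a self-dual cuspidal automorphic representation $\pi_n$ of $\mathrm{GL}_{n+1}$ over $\Q$ with $\lambda_{\pi_n}(p)=\chi_n(\theta_p)$ at the primes of good reduction. It is not a non-trivial quadratic twist of itself. Otherwise $\chi_n(\theta_p)$ would vanish for half of the primes, contrary to the Sato--Tate law \cite{BLGHT}.

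Theorem 1.1 of Jiang, L\"u, Thorner and Wang \cite{JLTW} applies to any self-dual cuspidal representation with no such self-twist. It gives
$$
\sum_{q\leq x^\vartheta}\max_{(v,q)=1}\max_{y\leq x}\Bigg|\sum_{\substack{p\leq y\\p\equiv v\ (q)}}\lambda_{\pi_n}(p)\Bigg|\ll_A x\log^{-A}x
$$
for every $A$ and every fixed $\vartheta<\min(1/2,2/(n+1))$.

By the Weierstrass approximation theorem, there is a polynomial $f$ in $\cos\theta$ which satisfies $f\leq\one_I$ and has positive mean $c$ for the Sato--Tate measure. We can write it as a finite sum $f=c+\sum_{n\geq 1}c_n\chi_n$. The bound above and the Bombieri--Vinogradov theorem now give \eqref{levelEqn} for $\cP=\{p:\theta_p\in I\}$, with $D=1$ and $f_X(p)=f(\theta_p)$. In particular, $\cP$ has infinitely many elements in every reduced residue class, so $n+h$ is admissible for every even $h\neq 0$. The result follows from Theorem \ref{generalThm}.
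\end{proof}

\end{document}
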